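\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\En}{\mathcal{E}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Schur}{\texttt{Schur}}
\newcommand{\Reff}{\texttt{Reff}}

\title{A Schur Complement Cheeger Inequality\\ for Pairs of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two graphs $G$ and $H$ on the same $n$ vertices, let $\lambda(G,H)$ be the largest $\lambda$ with $L_G\succeq \lambda L_H$. This is the quantity that spectral sparsification and Laplacian preconditioning control. Cuts can misjudge it by a factor of $\Omega(n)$. When $H$ is a complete graph with product weights, $\lambda(G,H)$ is the spectral gap of $G$, and Schild showed that cuts in Schur complements of $G$ determine it up to a constant.

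We show that Schur complement cuts determine $\lambda(G,H)$ for every pair of weighted graphs, up to a factor of $O((\log\log n)^2)$, and that this factor is optimal. It is a constant if either graph is an expander. We also show that two graphs whose effective resistances between sets of vertices agree up to $1+\epsilon$ are spectral approximations of each other, up to $1+O(\sqrt{\epsilon\log n}+\epsilon\log n)$. For every fixed $\epsilon$, this dependence on $n$ is optimal too.
\end{abstract}

\section{Introduction}

Let $G$ be a connected weighted graph on a set $V$ of $n$ vertices. Write $\En_G(f):=f^TL_Gf$ for its Laplacian quadratic form and $\lambda_G$ for the spectral gap of its normalized Laplacian. Cheeger's inequality \cite{A86,AM85} places the fractional conductance $\phi_G$ of $G$ between $\lambda_G/2$ and $\sqrt{2\lambda_G}$. Schild removed the square root by enlarging the family of cuts. For disjoint nonempty sets $A,B\subseteq V$, eliminate all other vertices by taking a Schur complement, and let $\capa_G(A,B)$ be the weight of the resulting cut between $A$ and $B$.

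\begin{theorem}[\cite{S18}]\label{thm:schild}
Let $\sigma_G:=\min_{A,B}\capa_G(A,B)/\min(\vol_G(A),\vol_G(B))$. Then $\lambda_G/2\le\sigma_G\le 25600\lambda_G$.
\end{theorem}

Both results compare $G$ with one particular graph, the complete graph with weights proportional to products of degrees. In sparsification \cite{ST11}, preconditioning \cite{BH03} and the comparison of Markov chains \cite{DS93}, one has to compare $G$ with an arbitrary weighted graph $H$ on $V$, which we call the \emph{demand graph}. The relevant eigenvalue is then
$$\lambda(G,H):=\min_{f\in\mathbb{R}^V}\frac{\En_G(f)}{\En_H(f)}.$$
Restricting $f$ to indicator vectors gives the nonuniform sparsest cut value $\phi(G,H)$. Koutis, Miller and Peng \cite{KMP14} proved that $\lambda(G,H)\ge\phi(G,H)\phi_G/8$, and Trevisan \cite{T13} showed that there is no Cheeger-type bound in terms of $\phi(G,H)$ alone. If $G$ is a path and $H$ is an edge joining its ends, then $\phi(G,H)=1$ while $\lambda(G,H)=1/(n-1)$.

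Theorem \ref{thm:schild} is a discrete relative of Maz'ya's isocapacitary inequalities \cite{M11}. It has versions for arbitrary vertex masses and for Dirichlet and Steklov eigenvalues \cite{MWW19,HMW24}. In all of these, the denominator of the Rayleigh quotient comes from a measure on vertices, so it can be read off from the level sets of $f$. For a measure $\mu$ on \emph{pairs} of points, Maz'ya \cite{M09} characterized the inequality $(\iint|f(x)-f(y)|^q\,d\mu)^{1/q}\le C\|\nabla f\|_p$ when $q>p>1$ and when $q\ge p=1$. In the marginal case $q=p>1$ he gave a sufficient condition. Estimating $\lambda(G,H)$ is the graph version of the marginal case $p=q=2$.

Here, we determine how well Schur complement cuts approximate $\lambda(G,H)$. We first have to say how much demand such a cut separates. Let $h_{A,B}(v)$ be the probability that the random walk in $G$ from $v$ reaches $B$ before $A$. We count an edge $uv$ of $H$ as separated to the extent $(h_{A,B}(u)-h_{A,B}(v))^2$, and define
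$$\rho(G,H):=\min_{A,B}\frac{\capa_G(A,B)}{\En_H(h_{A,B})}.$$
When $B=V\setminus A$, this ratio is the usual sparsity of the cut. In general, the denominator is the rate at which the weight of the Schur complement cut grows when a small multiple of $H$ is added to $G$. Let $n_H$ be the number of non-isolated vertices of $H$, and let $\lambda_H$ be the spectral gap of $H$ on those vertices.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all weighted graphs $G$ and $H$ as above,
$$\lambda(G,H)\le\rho(G,H)\le C(\log\log\kappa)^2\,\lambda(G,H),\qquad\text{where }\ \kappa:=16+\min\left(n_H,\frac1{\lambda_G},\frac1{\lambda_H}\right).$$
\end{theorem}

There is no assumption on the edge weights. The loss is always $O((\log\log n)^2)$, and it is constant when either graph is an expander. The complete graph with product weights has $\lambda_H\ge1$, and in that case we recover Theorem \ref{thm:schild} with a different constant (Appendix \ref{app:product}). For general demands, the doubly logarithmic loss is the truth:

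\begin{theorem}\label{thm:tight}
For infinitely many $n$, there are an unweighted $n$-vertex grid $G$ and a weighted graph $H$ with $\lambda_G,\lambda_H\ge n^{-O(1)}$ and
$$\rho(G,H)\ge\Omega((\log\log n)^2)\,\lambda(G,H).$$
\end{theorem}

Thus Theorem \ref{thm:main} is optimal, up to the value of $C$, in each of its three parameters.

\subsection{Effective Resistance and Spectral Approximation}

The effective resistance between two sets is $\Reff_G(A,B)=1/\capa_G(A,B)$. A spectral approximation of a graph preserves all of these resistances. We prove a converse, which gives a description of spectral sparsifiers in the style of the definition of cut sparsifiers.

\begin{theorem}\label{thm:res}
Let $G$ and $H$ be connected graphs on the same $n$ vertices and let $\epsilon>0$. Suppose that $\Reff_G(A,B)$ and $\Reff_H(A,B)$ are within a factor $1+\epsilon$ of each other for all disjoint nonempty $A,B$. Then $\alpha^{-1}L_G\preceq L_H\preceq\alpha L_G$ with
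$$\alpha=1+O\left(\sqrt{\epsilon\log n}+\epsilon\log n\right).$$
For every $\epsilon\in(0,1]$ and infinitely many $n$, there are two weighted trees that satisfy the hypothesis and require $\alpha\ge1+\Omega(\epsilon^3\log n)$.
\end{theorem}

Ordinary cuts do not suffice for such a statement. Joining the ends of a path by an edge of weight $\epsilon$ changes every cut by a factor of at most $1+\epsilon$, but it changes the quadratic form by a factor of $1+\epsilon(n-1)$. The trees in Theorem \ref{thm:res} also explain the definition of $\rho(G,H)$: using $\capa_H(A,B)$ as the denominator would lose a factor of $\Omega(\log n)$.

When one graph is contained in the other, Theorem \ref{thm:main} gives a much lower and exact threshold.

\begin{theorem}\label{thm:sub}
Let $G$ be a connected graph obtained from an $n$-vertex graph $G'$, $n\ge3$, by deleting edges or lowering their weights. If $\Reff_G(A,B)\le(1+\epsilon)\Reff_{G'}(A,B)$ for all disjoint nonempty $A,B$, then
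$$L_G\succeq\left(1-O(\epsilon(\log\log n)^2)\right)L_{G'}.$$
For infinitely many $n$, there are such pairs with $\epsilon=O((\log\log n)^{-2})$ and $\lambda(G,G')\le1/2$.
\end{theorem}

We prove Theorems \ref{thm:res} and \ref{thm:sub} in Appendices \ref{app:res} and \ref{app:sub}.

\subsection{Graph Partitioning}

Threshold rounding writes $|f(u)-f(v)|$ as a nonnegative combination of cuts whose total weight is the $\ell_1$ cost of $f$. The combination does not depend on the demands. Theorem \ref{thm:main} is equivalent, apart from its dependence on $H$, to an $\ell_2$ version of this fact.

\begin{theorem}\label{thm:coarea}
For every $f\in\mathbb{R}^V$ there are coefficients $\alpha_{A,B}\ge0$ such that
$$\sum_{A,B}\alpha_{A,B}\,(h_{A,B}(u)-h_{A,B}(v))^2\ge(f(u)-f(v))^2\quad\text{for all }u,v\in V$$
and $\sum_{A,B}\alpha_{A,B}\capa_G(A,B)\le C(\log\log\kappa_G)^2\,\En_G(f)$, where $\kappa_G:=16+\min(n,1/\lambda_G)$.
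\end{theorem}

The proof is in Appendix \ref{app:coarea}. Unlike the sweep in \cite{S18}, our rounding does not use level sets of $f$ as $A$ and $B$. It solves a sequence of convex quadratic programs and then passes to a vertex of a polytope. We do not analyze its running time.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graph theory}: All graphs are finite and undirected, with positive edge weights. The graph $G$ is connected. The graph $H$ has at least one edge and need not be connected. We write $c^G_e$ for the weight of an edge, $c^G_v$ for the weighted degree of a vertex, $c^G(A,B)$ for the total weight between disjoint sets, and $\vol_G(A):=\sum_{v\in A}c^G_v$. For $f\in\mathbb{R}^V$ and a pair $e=uv$, let $\nabla_ef:=|f(u)-f(v)|$, so that $\En_G(f)=\sum_ec^G_e(\nabla_ef)^2$. Norms of vectors are unweighted. A ratio with denominator zero is $+\infty$.\\

\noindent\textbf{Laplacians}: The Laplacian acts by $(L_Gf)(u)=\sum_vc^G_{uv}(f(u)-f(v))$. We abbreviate $L:=L_G$ and $\En:=\En_G$. The spectral gap $\lambda_G\le 2$ is the largest number for which
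\begin{equation}\label{eq:gap}
\lambda_G\sum_vc^G_vf(v)^2\le\En_G(f)\quad\text{whenever}\quad\sum_vc^G_vf(v)=0.
\end{equation}
We define $\lambda_H$ in the same way. It is zero if the non-isolated part of $H$ is disconnected.\\

\noindent\textbf{Schur complement cuts}: We use the following standard facts about electrical networks; see \cite[Chapter 2]{LP16} and \cite[Section 2]{S18}. The graph $\Schur(G,X)$ is obtained by eliminating the vertices outside $X$ one at a time, in any order. Eliminating $v$ deletes it and adds $c_{uv}c_{vw}/c_v$ to the weight of each pair $uw$, where $c$ denotes the current weights. By definition, $\capa_G(A,B)=c^{\Schur(G,A\cup B)}(A,B)$.

The vector $h=h_{A,B}$ is the unique one that is $0$ on $A$, is $1$ on $B$, and has $Lh=0$ elsewhere. It takes values in $[0,1]$. Every $g$ that is $0$ on $A$ and $1$ on $B$ satisfies
\begin{equation}\label{eq:dirichlet}
\En(g)=\capa_G(A,B)+\En(g-h).
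\end{equation}
The entries of $Lh$ are nonnegative on $B$, where they sum to $\capa_G(A,B)$, and nonpositive on $A$, where they sum to $-\capa_G(A,B)$. Hence
\begin{equation}\label{eq:mass}
\|Lh_{A,B}\|_1=2\capa_G(A,B).
\end{equation}
Throughout, $K:=1/\rho(G,H)$. This is the least number with $\En_H(h_{A,B})\le K\capa_G(A,B)$ for all $A,B$.

\section{Lower bound}

The first inequality in Theorem \ref{thm:main} holds because $\capa_G(A,B)=\En(h_{A,B})$. We prove more, namely an exact formula for $\rho(G,H)$. It is the Rayleigh quotient with $\En(g)=g^TLg$ replaced by its H\"older upper bound. Both of the remaining sections start from it.

\begin{lemma}\label{lem:lower}
$$\rho(G,H)=\min_{g\in\mathbb{R}^V}\frac{\|g\|_\infty\|Lg\|_1}{\En_H(g)}\ge\lambda(G,H).$$
\end{lemma}

\begin{proof}
By (\ref{eq:mass}), the vector $g=2h_{A,B}-\mathbf{1}$ has ratio $\capa_G(A,B)/\En_H(h_{A,B})$. It remains to show that $\En_H(g)\le K\|g\|_\infty\|Lg\|_1$ for every $g\ne0$. For $F_0:=(\mathbf{1}+g/\|g\|_\infty)/2\in[0,1]^V$, this says that $\En_H(F_0)\le\frac K2\|LF_0\|_1$.

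Choose signs $s_v\in\{-1,1\}$ with $s_v(LF_0)(v)\ge0$, and consider the polytope
$$P:=\{F\in[0,1]^V:\ s_v(LF)(v)\ge0\text{ for all }v\}.$$
On $P$, the function $\|LF\|_1$ is linear, so $\En_H(F)-\frac K2\|LF\|_1$ is convex. It therefore suffices to show that this function is nonpositive at each extreme point $F$ of $P$.

Let $A:=\{F=0\}$, $B:=\{F=1\}$ and $X:=A\cup B$. The set $X$ is nonempty, as otherwise we could add small constants of either sign to $F$. Suppose that $(LF)(v)\ne0$ for some $v\notin X$, and let $\psi:=h_{X,\{v\}}$. We claim that $(L\psi)(w)=0$ whenever $(LF)(w)=0$. If $w\notin X$, this holds because $w\ne v$. If $w\in X$, then $F(w)$ is a maximum or minimum of $F$, so $(LF)(w)=0$ forces all neighbors of $w$ to lie in $X$, where $\psi$ vanishes. This proves the claim. It follows that $F\pm\eta\psi\in P$ for small $\eta>0$, a contradiction.

So $LF=0$ outside $X$. If $A$ or $B$ is empty, then $F$ is constant and both terms vanish. Otherwise $F=h_{A,B}$, and $\En_H(F)\le K\capa_G(A,B)=\frac K2\|LF\|_1$ by (\ref{eq:mass}).
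\end{proof}

\section{Upper bound}

The second inequality in Theorem \ref{thm:main} is the following statement.

\begin{lemma}\label{lem:upper}
For every $f\in\mathbb{R}^V$, $\En_H(f)\le C(\log\log\kappa)^2K\,\En(f)$.
\end{lemma}

Lemma \ref{lem:lower} controls $\En_H(g)$ well only when $\|g\|_\infty\|Lg\|_1$ is comparable to $\En(g)$. The first step is to replace $\|g\|_\infty$ by any smaller scale $t$, at the price of clipping the differences at $t$.

\begin{proposition}\label{prop:clip}
For every $g\in\mathbb{R}^V$ and $t>0$,
$$\sum_ec^H_e\min(\nabla_eg,t)^2\le4K\left(t\|Lg\|_1+\En(g)\right).$$
\end{proposition}

\begin{proof}
Let $\xi>0$, and let $F$ be $\cos(\xi g)$ or $\sin(\xi g)$. Taylor expansion at $g(u)$ gives
$$|(LF)(u)|\le\xi|(Lg)(u)|+\frac{\xi^2}2\sum_vc^G_{uv}(g(u)-g(v))^2,$$
so $\|LF\|_1\le\xi\|Lg\|_1+\xi^2\En(g)$. Apply Lemma \ref{lem:lower} to both choices of $F$, add the results, and divide by two:
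$$\sum_ec^H_e\left(1-\cos(\xi\nabla_eg)\right)\le K\left(\xi\|Lg\|_1+\xi^2\En(g)\right).$$
Now average over $\xi\in[0,1/t]$. The right side becomes $K(\|Lg\|_1/(2t)+\En(g)/(3t^2))$. On the left, the factor in parentheses becomes $1-\sin(z)/z$ with $z=\nabla_eg/t$, which is at least $\min(z,1)^2/7$. Multiplying by $7t^2$ finishes the proof.
\end{proof}

The main work is to handle all edges of $H$ whose differences lie in a range of ratio $N$. Treating each dyadic scale separately would lose a factor of $\log N$. For $N\ge2$, let
$$\Gamma(N):=768\left(1+\lceil\log_2\log_2(4N)\rceil\right)^2.$$

\begin{lemma}\label{lem:long}
If $\|f\|_\infty\le T$ with $T>0$, and $N\ge2$, then
$$\sum_{e:\ \nabla_ef\ge T/N}c^H_e(\nabla_ef)^2\le\Gamma(N)K\,\En(f).$$
\end{lemma}

We first deduce Lemma \ref{lem:upper}, by cutting $f$ into pieces for which $N$ is small.

\begin{proof}[Proof of Lemma \ref{lem:upper} given Lemma \ref{lem:long}]
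We prove one bound for each of the three terms in the definition of $\kappa$.\\

\noindent\textbf{Number of vertices.} Let $k:=n_H\ge2$. The values of $f$ at the non-isolated vertices of $H$ cut out fewer than $k$ bounded open intervals of $\mathbb{R}$, which we call gaps. For $i\in\mathbb{Z}$, let $U_i$ be the union of the gaps with length in $[k^i,k^{i+1})$. Let $f^i(v)$ be the total length of $U_i\cap(-\infty,f(v)]$. Then $\|f^i\|_\infty\le k^{i+2}$. Also $\sum_i\nabla_ef^i\le\nabla_ef$ for every pair $e$, and so $\sum_i\En(f^i)\le\En(f)$.

If $e$ is an edge of $H$, then $\sum_i\nabla_ef^i=\nabla_ef$, and each $\nabla_ef^i$ is either $0$ or at least $k^i$. Suppose that $\nabla_ef>0$, and let $i$ be the largest index with $\nabla_ef^i>0$. The gaps with index at most $i-2$ have total length less than $k^i$, so $\nabla_ef\le2\nabla_ef^i+\nabla_ef^{i-1}$. By Cauchy--Schwarz and Lemma \ref{lem:long} with $N=k^2$,
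$$\En_H(f)\le5\sum_i\En_H(f^i)\le5\Gamma(k^2)K\,\En(f).$$

\noindent\textbf{Truncation.} For the other two bounds we use Maz'ya's dyadic truncation \cite{M11}. For $i\in\mathbb{Z}$, redefine $f^i:=\varphi_i\circ f$, where $\varphi_i(0)=0$ and $\varphi_i'$ is the indicator of $\{y:2^i<|y|<2^{i+2}\}$. Then $\|f^i\|_\infty\le2^{i+2}$, $\nabla_ef^i\le\nabla_ef$ and $\sum_i\nabla_ef^i\le2\nabla_ef$. Therefore $\sum_i\En(f^i)\le2\En(f)$.

For an edge $e=uv$ of $H$ with $\nabla_ef>0$, choose $i=i(e)$ with $2^{i+1}\le\max(|f(u)|,|f(v)|)<2^{i+2}$. Then $\nabla_ef^i\ge\min(\nabla_ef,2^i)\ge\nabla_ef/8$. Fix $\theta\in(0,1/2]$. Call $e$ \emph{long} if $\nabla_ef^i\ge\theta2^{i+2}$ for this $i$, and \emph{short} otherwise. By Lemma \ref{lem:long}, the long edges contribute at most
$$64\,\Gamma(1/\theta)K\sum_i\En(f^i)\le128\,\Gamma(1/\theta)K\,\En(f)$$
to $\En_H(f)$. It remains to choose $\theta$ and bound the short edges.\\

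\noindent\textbf{Spectral gap of $H$.} Suppose that $\lambda_H>0$. Shift $f$ before truncating so that $\sum_vc^H_vf(v)=0$, and take $\theta:=\sqrt{\lambda_H}/32$. A short edge has $\nabla_ef\le16\theta\max(|f(u)|,|f(v)|)$. By (\ref{eq:gap}), the short edges contribute at most $256\theta^2\sum_vc^H_vf(v)^2\le\En_H(f)/4$. Hence $\En_H(f)\le171\,\Gamma(1/\theta)K\,\En(f)$.\\

\noindent\textbf{Spectral gap of $G$.} Now shift $f$ so that $\sum_vc^G_vf(v)=0$, and take $\theta:=\sqrt{\lambda_G}/32$. By Proposition \ref{prop:clip}, the short edges contribute at most
$$64\sum_i\sum_ec^H_e\min(\nabla_ef^i,\theta2^{i+2})^2\le256K\sum_i\left(\theta2^{i+2}\|Lf^i\|_1+\En(f^i)\right).$$
Let $W_i:=\vol_G(\{|f|>2^i\})$. Every edge with $\nabla_ef^i>0$ touches $\{|f|>2^i\}$, so
$$\|Lf^i\|_1\le2\sum_ec^G_e\nabla_ef^i\le2\sqrt{W_i\,\En(f^i)}.$$
Moreover, $\sum_i4^iW_i\le\frac43\sum_vc^G_vf(v)^2\le\frac43\En(f)/\lambda_G$. Cauchy--Schwarz gives $\sum_i2^{i+2}\|Lf^i\|_1\le14\,\En(f)/\sqrt{\lambda_G}$. So the short edges contribute at most $768K\,\En(f)$, as required.
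\end{proof}

We turn to Lemma \ref{lem:long}. To use Proposition \ref{prop:clip}, we need approximations to $f$ whose Laplacians are small in $\ell_1$. We take the vector of least energy within a given $\ell_\infty$ distance of $f$. This is a double obstacle problem, and minimizers of this kind are a standard tool in real interpolation \cite{KK13}. For $j\ge0$, let $t_j:=2^{-j}T$ and
$$f_j\in\operatorname{argmin}\{\En(g):\ \|g-f\|_\infty\le t_j\},$$
where we choose $f_0=0$. These approximations share one energy budget across all scales.

\begin{proposition}\label{prop:obstacle}
For $a<b$, $\En(f_b-f_a)\le\En(f_b)-\En(f_a)$. Furthermore, $\sum_{j\ge0}t_j\|Lf_j\|_1\le\En(f)$.
\end{proposition}

\begin{proof}
The vector $g:=f_b-(t_a-t_b)\sgn(Lf_a)$ satisfies $\|g-f\|_\infty\le t_a$. By the optimality of $f_a$ over a convex set, $(g-f_a)^TLf_a\ge0$. That is, $(f_b-f_a)^TLf_a\ge(t_a-t_b)\|Lf_a\|_1$. Expanding $\En(f_b)$ around $f_a$ gives
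$$\En(f_b)-\En(f_a)\ge\En(f_b-f_a)+2(t_a-t_b)\|Lf_a\|_1.$$
This contains the first claim. With $b=a+1$, it gives $t_a\|Lf_a\|_1\le\En(f_{a+1})-\En(f_a)$. These bounds telescope, and $\En(f_j)\le\En(f)$ for all $j$ because $f$ is feasible.
\end{proof}

An edge with $\nabla_ef\approx t_j$ is already stretched by $f_j$. The difficulty is that each edge has its own $j$, and the stretch may be spread over all of the earlier increments $f_{i+1}-f_i$. We deal with this by the binary chaining used to prove the Rademacher--Menshov theorem \cite{KS89}.

\begin{proof}[Proof of Lemma \ref{lem:long}]
Let $r:=\lceil\log_2\log_2(4N)\rceil$ and $J:=2^r$, so that $4t_J\le T/N$. For $0\le i\le r$, let $\mathcal{D}_i$ be the set of pairs $(a,b)=(m2^i,(m+1)2^i)$ with $0\le m<2^{r-i}$.

Consider an edge with $\nabla_ef\ge T/N$, and let $j$ be the least index with $4t_j\le\nabla_ef$. Since $\nabla_ef\le2T$, we have $1\le j\le J$ and $\nabla_ef<8t_j$. Also $\nabla_ef_j\ge\nabla_ef-2t_j\ge t_j$. The binary expansion of $j$ writes $f_j$ as a sum of increments $f_b-f_a$ with $b\le j$, using at most one pair $(a,b)$ from each $\mathcal{D}_i$. Since $t_j\le t_b$ for these pairs,
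$$t_j=\min(\nabla_ef_j,t_j)\le\sum_{(a,b)\text{ used}}\min(\nabla_e(f_b-f_a),t_b).$$
By Cauchy--Schwarz,
\begin{equation}\label{eq:chain}
(\nabla_ef)^2\le64(r+1)\sum_{i=0}^r\ \sum_{(a,b)\in\mathcal{D}_i}\min(\nabla_e(f_b-f_a),t_b)^2.
\end{equation}
The right side no longer involves $j$. For each fixed $i$, Propositions \ref{prop:clip} and \ref{prop:obstacle} show that
\begin{align*}
\sum_{(a,b)\in\mathcal{D}_i}\sum_ec^H_e\min(\nabla_e(f_b-f_a),t_b)^2
&\le4K\sum_{(a,b)\in\mathcal{D}_i}\left(t_b\|Lf_b\|_1+t_a\|Lf_a\|_1+\En(f_b)-\En(f_a)\right)\\
&\le12K\,\En(f).
\end{align*}
Multiplying (\ref{eq:chain}) by $c^H_e$ and summing gives the bound $768(r+1)^2K\,\En(f)$.
\end{proof}

\section{Tightness}

We now prove Theorem \ref{thm:tight}. The example uses the fact that the matrix with entries $1/(j-k)$, $1\le k<j\le d$, has norm of order $\log d$, while each of its off-diagonal rectangular blocks has bounded norm. We take this mechanism from the work of Nazarov, Pisier, Treil and Volberg on the vector-valued Carleson embedding theorem \cite{NTV97,NPTV02}. The task here is to realize it with two graphs, and to control all Schur complement cuts at once.

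Fix an integer $d\ge4$. Let $R:=d^3$, and let $\ell_m:=R^{d+1-m}$ for every integer $m$. Let $G$ be the unweighted grid on
$$V:=\{1,\dots,\ell_1\}\times\dots\times\{1,\dots,\ell_d\}.$$
For $2\le j\le d$, define $a_j\in\mathbb{Z}^d$ by
$$a_{jk}:=\left\lfloor\frac{\ell_j}{j-k}\right\rfloor\ \text{ for }k<j,\qquad a_{jk}:=0\ \text{ for }k\ge j.$$
Let $V_j:=\{x\in V:x+a_j\in V\}$. The graph $H$ consists of $G$ together with, for each $j$ and each $x\in V_j$, an edge of weight $\ell_j^{-2}$ from $x$ to $x+a_j$.

\begin{lemma}\label{lem:example}
For these graphs, $\En_H(g)\le500\|g\|_\infty\|Lg\|_1$ for all $g\in\mathbb{R}^V$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tight} given Lemma \ref{lem:example}]
By Lemma \ref{lem:lower}, $\rho(G,H)\ge1/500$. Let $f(x):=x_1+\dots+x_d$, so that $\En(f)\le dn$. Since $a_{jk}\le\ell_k/R$, we have $|V_j|\ge(1-d/R)n\ge n/2$. Since $\ell_j\ge d$, each floor loses at most a factor of two, and $\sum_ka_{jk}/\ell_j\ge\frac12\ln j$. Therefore
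$$\En_H(f)\ge\frac n8\sum_{j=2}^d\ln^2j\ge\frac{dn}{16}\ln^2(d/2),\qquad\text{and so}\qquad\lambda(G,H)\le\frac{16}{\ln^2(d/2)}.$$
Finally, $n=R^{d(d+1)/2}$, so $\log\log n=\Theta(\log d)$. Both graphs are connected and have weights in $[n^{-2},1]$, so their spectral gaps are at least $n^{-O(1)}$ by Cheeger's inequality.
\end{proof}

Let $F_k$ be the vector of differences $\nabla_eg$, indexed by the edges $e$ of $G$ in direction $k$. To prove Lemma \ref{lem:example}, we need to know that little current can flow in a short direction of the grid.

\begin{proposition}\label{prop:flux}
For every $g$ and $k$, $\|F_k\|_1\le\ell_k\|Lg\|_1$.
\end{proposition}

\begin{proof}
Replace the $k$th path of the grid by the cycle $\mathbb{Z}/2\ell_k\mathbb{Z}$, and let $L'$ be the Laplacian of the resulting graph. Extend $g$ so that it is invariant under $x_k\mapsto1-x_k$. Then $L'g$ is the same extension of $Lg$, so $\|L'g\|_1=2\|Lg\|_1$.

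Fix $1\le a<\ell_k$, and let $\pi$ be the reflection $x_k\mapsto2a+1-x_k$. It exchanges $U:=\{a+1\le x_k\le a+\ell_k\}$ with its complement, and every edge leaving $U$ joins some $x\in U$ to $\pi x$. Let $u:=g-g\circ\pi$. Let $\psi$ equal $\sgn(u)$ on $U$ and $0$ elsewhere. Then
$$\sum_{xy}(\psi(x)-\psi(y))(u(x)-u(y))=\psi^TL'u\le\sum_{x\in U}|(L'u)(x)|\le\|L'g\|_1=2\|Lg\|_1,$$
where the first sum is over edges. All of its terms are nonnegative, and an edge from $x\in U$ to $\pi x$ contributes $2|g(x)-g(\pi x)|$. So the edges between $x_k=a$ and $x_k=a+1$ contribute at most $\|Lg\|_1$ to $\|F_k\|_1$. Sum over $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:example}]
Scale $g$ so that $\|g\|_\infty=1$, and let $Z:=\|Lg\|_1$. Then $\sum_k\|F_k\|_2^2=\En(g)\le Z$. For $x\in V_j$, let $\delta_j(x):=|g(x+a_j)-g(x)|/\ell_j$, so that
$$\En_H(g)=\En(g)+\sum_{j=2}^d\|\delta_j\|_2^2.$$

\noindent\textbf{Routing.} Walk from $x\in V_j$ to $x+a_j$ in $G$ by increasing the coordinates one after another. For $k<j$ and a vector $F$ indexed by the edges in direction $k$, let $(T_{jk}F)(x)$ be $1/\ell_j$ times the sum of $F$ over the steps of this walk in direction $k$. Thus $\ell_jT_{jk}F$ is a sum of $a_{jk}$ translates of $F$, each restricted to $V_j$. It follows that
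\begin{equation}\label{eq:route}
\delta_j\le\sum_{k<j}T_{jk}F_k\qquad\text{and}\qquad\|T_{jk}F\|_p\le\frac{\|F\|_p}{j-k}\quad\text{for }p=1,2,\infty.
\end{equation}

\noindent\textbf{Splitting by magnitude.} Let $\tau_m:=2/\ell_m$, so that $\tau_{m+1}=R\tau_m$. For $0\le m\le d$, write $F_k=S_{km}+P_{km}+Q_{km}$ as follows. If $k\le m$, the three vectors keep the entries of $F_k$ that lie in $[0,\tau_{m-2}]$, $(\tau_{m-2},\tau_{m+1}]$ and $(\tau_{m+1},\infty)$ respectively. If $k>m$, then $Q_{km}:=F_k$ and the other two are zero. Let
$$X_{jm}:=\sum_{k<j}T_{jk}P_{km},\qquad Y_{jm}:=\sum_{k<j}T_{jk}Q_{km}.$$

Fix $x\in V_j$, write $\delta:=\delta_j(x)$, and let $m$ be the least nonnegative integer with $\delta\le\tau_m$. We have $m\le j$ because $\|g\|_\infty=1$. The vectors $S_{km}$ contribute at most $\delta/2$ to the first inequality in (\ref{eq:route}). Indeed, they vanish if $m=0$, and otherwise they contribute at most $d\tau_{m-2}\le\tau_{m-1}/2<\delta/2$. So $\delta\le2X_{jm}(x)+2Y_{jm}(x)$. Multiplying by $\delta$ and using $2\delta X\le\delta^2/2+2X^2$ gives $\delta^2\le4X_{jm}(x)^2+4\tau_mY_{jm}(x)$. Therefore
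\begin{equation}\label{eq:split}
\sum_{j=2}^d\|\delta_j\|_2^2\le4\sum_{j=2}^d\sum_{m=0}^j\left(\|X_{jm}\|_2^2+\tau_m\|Y_{jm}\|_1\right).
\end{equation}

\noindent\textbf{Error terms.} If $k\le m$, then $\tau_m\|Q_{km}\|_1\le(\tau_m/\tau_{m+1})\|F_k\|_2^2\le Z/R$. If $k>m$, Proposition \ref{prop:flux} gives $\tau_m\|Q_{km}\|_1\le\tau_m\ell_kZ\le2Z/R$. By (\ref{eq:route}), $\tau_m\|Y_{jm}\|_1\le2dZ/R$. There are at most $d^2$ pairs $(j,m)$, so these terms contribute at most $8d^3Z/R=8Z$ to (\ref{eq:split}).\\

\noindent\textbf{Main terms.} The vector $P_{km}$ vanishes unless $k\le m$. For $j\ge m$, (\ref{eq:route}) and the bound $j-k\ge(j-k+1)/2$ for $k<j$ give
$$\|X_{jm}\|_2\le\sum_{k\le m}\frac{2\|P_{km}\|_2}{(j-m)+(m-k)+1}.$$
Hilbert's inequality \cite[Chapter IX]{HLP52} states that the matrix $(1/(r+s+1))_{r,s\ge0}$ has $\ell_2$ operator norm $\pi$. Hence $\sum_{j\ge m}\|X_{jm}\|_2^2\le4\pi^2\sum_k\|P_{km}\|_2^2$. Each entry of $F_k$ is kept by $P_{km}$ for at most three values of $m$, so $\sum_{k,m}\|P_{km}\|_2^2\le3Z$. The main terms thus contribute at most $48\pi^2Z$ to (\ref{eq:split}).

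Altogether, $\En_H(g)\le(1+8+48\pi^2)Z\le500Z$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:res}}\label{app:res}

\begin{proof}[Proof of Theorem \ref{thm:res}]
The hypothesis is symmetric, so it suffices to prove that $L_H\preceq\alpha L_G$. We use it in the form $|\capa_H-\capa_G|\le\epsilon\capa_G$.\\

\noindent\textbf{Three sets.} Let $A',B',S$ partition $V$, with $S$ possibly empty, and let $A\subseteq A'$ and $B\subseteq B'$ be nonempty. Let $w_G$ be the weight between $A$ and $B$ in $\Schur(G,A\cup B\cup S)$, and define $w_H$ likewise. Counting the edges among the three sets gives
$$2w_G=\capa_G(A,B\cup S)+\capa_G(B,A\cup S)-\capa_G(A\cup B,S),$$
and the same for $H$. The last term is zero if $S$ is empty, and it is at most the sum of the first two. Hence $w_H\le w_G+\epsilon(\capa_G(A,B\cup S)+\capa_G(B,A\cup S))$.

Elimination only adds weight between the remaining vertices, so $c^H(A,B)\le w_H$. On the other hand, $w_G\le c^G(A',B')$. To see this, eliminate the vertices of $A'\setminus A$ and $B'\setminus B$ one at a time. If $X$ and $Y$ are what remains of the two sides and we eliminate $v\in X$, the weight between the sides loses $c(v,Y)$ and gains $c(X\setminus\{v\},v)c(v,Y)/c_v\le c(v,Y)$. We conclude that
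\begin{equation}\label{eq:three}
c^H(A,B)\le c^G(A',B')+\epsilon\left(\capa_G(A,B\cup S)+\capa_G(B,A\cup S)\right).
\end{equation}

\noindent\textbf{Choosing the sets.} Fix $f\in\mathbb{R}^V$ and $\delta\in(0,1/4]$. For $a\in\mathbb{R}$ and $t>0$, take
$$A=\{f\le a\},\quad A'=\{f<a+\delta t\},\quad B'=\{f>a+t-\delta t\},\quad B=\{f\ge a+t\}.$$
Let $Z_t\subseteq\mathbb{R}$ be the union of those intervals between consecutive values of $f$ that are shorter than $\delta t/(2n)$. Its total length is at most $\delta t/2$. Define
$$g_{a,t}(v):=\min\left(1,\ \frac2{\delta t}\left|(a,f(v))\setminus Z_t\right|\right),$$
where $|\cdot|$ is length and the interval is empty if $f(v)\le a$. This vector is $0$ where $f\le a$ and $1$ where $f\ge a+\delta t$. By (\ref{eq:dirichlet}) and (\ref{eq:three}),
\begin{equation}\label{eq:strip}
c^H(A,B)\le c^G(A',B')+\epsilon\left(\En(g_{a,t})+\En(g_{a+t-\delta t,t})\right).
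\end{equation}
This also holds, trivially, when $A$ or $B$ is empty.\\

\noindent\textbf{Integrating.} Integrate (\ref{eq:strip}) over $a\in\mathbb{R}$ and $t>0$, and consider an edge $e$ with $\Delta:=\nabla_ef$. It joins $A$ to $B$ for a set of $(a,t)$ of area $\Delta^2/2$. It joins $A'$ to $B'$ for a set of area $\Delta^2/(2(1-2\delta))$.

Next, $\nabla_eg_{a,t}$ is at most $2/(\delta t)$ times the length of the part of $[a,a+\delta t]$ that lies between the two values of $f$ on $e$. So $\int\nabla_eg_{a,t}\,da\le2\Delta$ and $\nabla_eg_{a,t}\le\min(1,2\Delta/(\delta t))$. By the choice of $Z_t$, $\nabla_eg_{a,t}=0$ when $t>2n\Delta/\delta$. Therefore
$$\iint(\nabla_eg_{a,t})^2\,da\,dt\le\int_0^{2n\Delta/\delta}2\Delta\min\left(1,\frac{2\Delta}{\delta t}\right)dt=\frac{4(1+\ln n)}{\delta}\Delta^2.$$
The last term of (\ref{eq:strip}) has the same integral, by a shift in $a$. With $\eta:=\epsilon(1+\ln n)$, we obtain
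$$\En_H(f)\le\left(\frac1{1-2\delta}+\frac{16\eta}{\delta}\right)\En(f).$$
Taking $\delta=\min(1/4,\sqrt\eta)$ gives $\alpha\le1+20\sqrt\eta+64\eta$.\\

\noindent\textbf{The two trees.} Let $\beta:=\epsilon/14$ and $N:=2^r$. Start with the unweighted path on $0,1,\dots,N$. For each dyadic interval $I=[a,b]\subseteq[0,N]$ of length $|I|\ge1$, add a leaf $p_I$ with an edge of weight $\beta^3/|I|$. Attach it to $a$ in $G$ and to $b$ in $H$. Both trees have $n=3N$ vertices. If $f(x)=x$ on the path and $f(p_I)=a$, then $\En(f)=N$ and $\En_H(f)=N(1+(r+1)\beta^3)$. So $\alpha\ge1+\Omega(\epsilon^3\log n)$.

Reflecting the path exchanges $G$ and $H$, so it remains to show that $\capa_H(A,B)\le(1+\epsilon)\capa_G(A,B)$ for all $A,B$. Let $h:=h_{A,B}$ be the potential in $G$, and let $\varphi(y)$ be $(y-\beta)/(1-2\beta)$ clipped to $[0,1]$. Set $g:=\varphi\circ h$ on the path and on the leaves in $A\cup B$. Give every other leaf the value of its neighbor in $H$, so that it costs nothing. Then $g$ is $0$ on $A$ and $1$ on $B$.

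Call $I=[a,b]$ \emph{steep} if $|h(a)-h(b)|>\beta$. If $I$ is not steep and $p_I\in A\cup B$, then $|g(p_I)-g(b)|\le|h(p_I)-h(a)|/(1-2\beta)$. So the path and the leaves of non-steep intervals contribute at most $(1-2\beta)^{-2}\En(h)\le(1+12\beta)\En(h)$ to $\En_H(g)$.

The leaf of a steep interval $I$ contributes at most $\beta^3/|I|$. Every steep interval contains a minimal steep interval $J$, and the dyadic intervals containing $J$ have $\sum1/|I|\le2/|J|$. The minimal steep intervals are edge-disjoint, and by Cauchy--Schwarz each $J$ carries at least $\beta^2/|J|$ of $\En(h)$. So these leaves contribute at most $2\beta\,\En(h)$. In total, $\capa_H(A,B)\le\En_H(g)\le(1+14\beta)\capa_G(A,B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{app:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We may assume that $G\ne G'$. Let $H$ be the graph with $L_H=L_{G'}-L_G$, and let $\lambda:=\lambda(G,H)$. Theorem \ref{thm:main} provides $A,B$ such that $h:=h_{A,B}$ satisfies $\capa_G(A,B)\le\Lambda\lambda\,\En_H(h)$, where $\Lambda=O((\log\log n)^2)$. Let $h'$ be the potential of the same pair in $G'$. By (\ref{eq:dirichlet}) and Cauchy--Schwarz,
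\begin{align*}
\capa_{G'}(A,B)-\capa_G(A,B)&=\En(h'-h)+\En_H(h')\\
&\ge\lambda\,\En_H(h'-h)+\En_H(h')\\
&\ge\frac\lambda{1+\lambda}\En_H(h)\ \ge\ \frac{\capa_G(A,B)}{(1+\lambda)\Lambda}.
\end{align*}
The left side is at most $\epsilon\capa_G(A,B)$, so $1/(1+\lambda)\le\epsilon\Lambda$. Since $L_{G'}\preceq(1+1/\lambda)L_G$, we get $L_G\succeq\frac{\lambda}{1+\lambda}L_{G'}\succeq(1-\epsilon\Lambda)L_{G'}$.

For the second claim, take $G$ and $H$ from Theorem \ref{thm:tight}, let $\lambda:=\lambda(G,H)$, and let $L_{G'}:=L_G+\lambda L_H$. Then $\lambda(G,G')=1/2$. For all $A,B$,
$$\capa_{G'}(A,B)\le\En(h_{A,B})+\lambda\,\En_H(h_{A,B})\le\left(1+\frac{\lambda}{\rho(G,H)}\right)\capa_G(A,B),$$
and $\lambda/\rho(G,H)=O((\log\log n)^{-2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:coarea}}\label{app:coarea}

\begin{proof}[Proof of Theorem \ref{thm:coarea}]
Minimize $\sum\alpha_{A,B}\capa_G(A,B)$ over $\alpha\ge0$ subject to the stated inequalities. This linear program is feasible because every pair of vertices is separated by some cut. Its dual variables are the edge weights of a graph $H$, and the dual program maximizes $\En_H(f)$ subject to $\En_H(h_{A,B})\le\capa_G(A,B)$ for all $A,B$. A nonzero feasible $H$ has $K\le1$, so Lemma \ref{lem:upper} bounds the dual value by $C(\log\log\kappa_G)^2\En(f)$.
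\end{proof}

\section{Proof of Theorem \ref{thm:schild} from Theorem \ref{thm:main}}\label{app:product}

We derive the bound $\sigma_G=O(\lambda_G)$. Let $c^H_{uv}:=c^G_uc^G_v/\vol_G(V)$ for $u\ne v$. Then $\En_H(f)=\min_m\sum_vc^G_v(f(v)-m)^2$. So $\lambda(G,H)=\lambda_G$, and $\lambda_H\ge1$ because $c^H_v\le c^G_v$. Theorem \ref{thm:main} gives $\rho(G,H)=O(\lambda_G)$, and it remains to show that $\sigma_G\le2\rho(G,H)$.

Fix $A,B$, let $h:=h_{A,B}$, and let $m$ be a median of $h$ with respect to volume. For $0<t\le1-m$, let $g$ be $h$ clipped to $[m,m+t]$. Comparing edge by edge, $\En(g)\le g^TLh=t\capa_G(A,B)$. By (\ref{eq:dirichlet}), $\capa_G(\{h\le m\},\{h\ge m+t\})\le\capa_G(A,B)/t$. The second of these two sets has the smaller volume, so $\vol_G(\{h\ge m+t\})\le\capa_G(A,B)/(t\sigma_G)$. Integrating against $2t\,dt$ gives
$$\sum_{v:\,h(v)>m}c^G_v(h(v)-m)^2\le\frac{2(1-m)\capa_G(A,B)}{\sigma_G}.$$
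In the same way, the vertices with $h(v)<m$ contribute at most $2m\capa_G(A,B)/\sigma_G$. Hence $\En_H(h)\le2\capa_G(A,B)/\sigma_G$ for all $A,B$, which is the claim.\qed

\end{document}
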